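\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\dist{\operatorname{dist}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[On the normalized $p(x)$-Laplacian]
{On uniqueness of viscosity solutions for the normalized $p(x)$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the comparison principle, and hence uniqueness for the Dirichlet problem, for viscosity solutions of the normalized $p(x)$-Laplace equation in an arbitrary bounded open set. The function $p>1$ is only required to be locally H\"older continuous, with any positive exponent. To our knowledge, uniqueness was open even for smooth $p$. The proof adapts Krylov's method of cut-off equations and combines it with a lower bound for nonnegative solutions of the linearized equation.
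\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide whether a solution of the normalized $p(x)$-Laplace equation is determined by its boundary values. We show that it is, provided that $p$ is H\"older continuous, however small the exponent.

Let $d\geq2$, let $\Omega\subset\bR^d$ be a bounded open set, and let $p:\Omega\to(1,\infty)$ be continuous. Denote by $\bS$ the space of symmetric $d\times d$ matrices, with the norm $|X|^2=\tr X^2$. For $\xi\in\bR^d\setminus\{0\}$ and $X\in\bS$ put
$$
a(x,\xi)=I+(p(x)-2)\frac{\xi\otimes\xi}{|\xi|^2},
\qquad F(x,\xi,X)=a_{ij}(x,\xi)X_{ij}.
$$
Repeated indices are summed, and $Du=(D_iu)$ and $D^2u=(D_{ij}u)$ stand for the gradient and the Hessian. The equation in question is
\begin{equation}\label{eq}
F[u]:=F(x,Du,D^2u)=\Delta u+(p(x)-2)\frac{D_iu\,D_ju}{|Du|^2}D_{ij}u=0.
\end{equation}
We call a real-valued upper semicontinuous function $u$ a \emph{subsolution} if $F[\phi](x)\geq0$ whenever $\phi\in C^2$, $u-\phi$ has a local maximum at $x$, and $D\phi(x)\neq0$. We call $v$ a \emph{supersolution} if $-v$ is a subsolution. A \emph{solution} is a function that is both. By Lemma \ref{lem-zero} below, this is equivalent to the usual viscosity definition with the semicontinuous envelopes of $F$.

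For constant $p$, Juutinen, Lindqvist, and Manfredi \cite{JLM} (2001) proved that the solutions are exactly the $p$-harmonic functions, and they obtained the comparison principle. Barles and Busca \cite{BB} (2001) proved comparison for a broad class of equations without zeroth-order terms by using their invariance under translations. Peres and Sheffield \cite{PS} (2008) showed that the equation describes tug-of-war games with noise.

For variable $p$, equation \eqref{eq} has two sources. Adamowicz and H\"ast\"o \cite{AH1,AH2} (2010, 2011), motivated by mappings of finite distortion, introduced the strong $p(x)$-Laplace equation
\begin{equation}\label{strong}
\operatorname{div}\big(|Du|^{p-2}Du\big)-|Du|^{p-2}\log|Du|\,\langle Du,Dp\rangle=0,
\end{equation}
which is formally equivalent to \eqref{eq}. Arroyo, Heino, and Parviainen \cite{AHP} (2017) obtained solutions of \eqref{eq} as subsequential limits of the values of tug-of-war games whose probabilities depend on the position. Siltakoski \cite{Si18} (2018) proved that, for Lipschitz $p$, viscosity solutions of \eqref{eq} and weak solutions of \eqref{strong} are the same. He also pointed out that uniqueness is an open problem for both equations. We are not aware of a later solution, even for smooth $p$.

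There are two obstacles. First, doubling of variables requires a strict sub- or supersolution. When the right-hand side has a strict sign, one is obtained by multiplying by a constant (cf.\ Lu and Wang \cite{LW} (2008)). For \eqref{eq} one can compose $u$ with a convex function, but the gain is proportional to $|Du|^2$. It disappears at critical points, exactly where $a$ is discontinuous, and translations are no longer available as a substitute. Second, doubling of variables puts a restriction on the H\"older exponent. For uniformly elliptic equations the classical requirement is that it exceed $1/2$ (see \cite[Section 5.A]{CIL}). For Isaacs equations, Krylov \cite{Kr1,Kr2} (2014) lowered it to slightly less than $1/2$.

We follow the plan of \cite{Kr2}. There an operator $F$ is replaced by
$$
\max(F[u],P[u]-K)\quad\text{and}\quad\min(F[u],-P[-u]+K),
$$
where $P$ is a fixed convex operator that takes over at large Hessians. The solutions of the two cut-off equations enclose all viscosity solutions, and an estimate in $C^{1+\chi}$ is used to show that the gap closes as $K\to\infty$. We let the threshold be $K\min(|Du|,1)$. One cut-off then removes both the singularity at $Du=0$ and the roughness in $x$. Extremal solutions were constructed earlier by other monotone approximations in Crandall, Kocan, Lions, and \'Swi\k{e}ch \cite{CKLS} (1999).

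We close the gap by a different argument. If it persists, the cut-off equations produce a monotone Lipschitz family of solutions $V^t$ that stays fixed on a compact set. Where $DV^t\ne0$, the derivative of $V^t$ in $t$ solves the linearized equation, and our main estimate bounds it from below by a multiple of $|DV^t|$. The level sets of $V^t$ therefore move with positive speed, and this leads to a contradiction.

Several earlier ideas enter the proof. The last step, in which the strong maximum principle is applied to a translated inequality, is in the spirit of \cite{BB}. Moving level sets with variable speed recalls the sup-convolutions of Caffarelli \cite{Ca}. The subharmonicity of $|Du|^\theta$ for some $\theta<1$ goes back to Stein and Weiss \cite{SW}. The passage to divergence form by means of an adjoint solution was used by Avellaneda and Lin \cite{AL}.

Section \ref{sec-main} states the results and derives the comparison principle from Theorems \ref{thm-cut} and \ref{thm-gap}. The estimate for the linearized equation occupies Section \ref{sec-aux}. Theorems \ref{thm-cut} and \ref{thm-reg} are proved in Section \ref{sec-cut}, and Theorem \ref{thm-gap} in Section \ref{sec-gap}.

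We do not settle the case of merely continuous $p$, and we obtain no rate of convergence in $K$.

\section{Main results}\label{sec-main}

\begin{theorem}\label{thm-main}
Let $\Omega\subset\bR^d$ be a bounded open set and let $p:\Omega\to(1,\infty)$ be locally H\"older continuous. Let $u$ and $-v$ be real-valued and upper semicontinuous in $\bar\Omega$. Suppose that $u$ is a subsolution and $v$ is a supersolution of \eqref{eq} in $\Omega$, and that $u\leq v$ on $\partial\Omega$. Then $u\leq v$ in $\Omega$.
\end{theorem}

The proof takes place in a compact subset of $\Omega$, from which $p$ can be extended to $\bR^d$. We therefore work under the following assumption, with fixed $\delta,\gamma\in(0,1)$ and $K_0\geq1$.

\begin{assumption}\label{ass}
For all $x,y\in\bR^d$,
$$
\delta\leq p(x)-1\leq\delta^{-1},\qquad |p(x)-p(y)|\leq K_0|x-y|^\gamma .
$$
\end{assumption}

A \emph{smooth domain} is a bounded open set, possibly disconnected, with $C^\infty$ boundary. The letter $N$ denotes constants that may change from line to line. Set
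$$
\bS_\delta=\{a\in\bS:\delta I\leq a\leq\delta^{-1}I\},\qquad
P(X)=\max_{a\in\bS_{\delta/2}}a_{ij}X_{ij},\qquad P[u]=P(D^2u).
$$
Since $a(x,\xi)\in\bS_\delta$, we have $a(x,\xi)+\delta X/(2|X|)\in\bS_{\delta/2}$ for $X\neq0$. Hence
\begin{equation}\label{PF}
P(X)\geq F(x,\xi,X)+(\delta/2)|X|.
\end{equation}
For $K\geq1$ define
\begin{align*}
F_K(x,\xi,X)&=\max\big(F(x,\xi,X),\,P(X)-K\min(|\xi|,1)\big),\\
F_{-K}(x,\xi,X)&=\min\big(F(x,\xi,X),\,-P(-X)+K\min(|\xi|,1)\big),
\end{align*}
with $F_{\pm K}(x,0,X)=\pm P(\pm X)$. These functions are continuous, and equations involving them are understood in the ordinary viscosity sense.

\begin{theorem}\label{thm-cut}
Let $G$ be a smooth domain and let $\varphi\in C(\partial G)$.

(i) Each of the equations $F_{\pm K}[u_{\pm K}]=0$ in $G$ has a unique solution $u_{\pm K}\in C(\bar G)$ equal to $\varphi$ on $\partial G$.

(ii) As $K\uparrow\infty$, $u_K$ decreases and $u_{-K}$ increases, uniformly in $\bar G$, to solutions $u_\infty$ and $u_{-\infty}$ of \eqref{eq}.

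(iii) If $u$ is a subsolution of \eqref{eq} in $G$, upper semicontinuous in $\bar G$, and $u\leq\varphi$ on $\partial G$, then $u\leq u_\infty$. Likewise, a supersolution that is lower semicontinuous in $\bar G$ and $\geq\varphi$ on $\partial G$ is $\geq u_{-\infty}$.
\end{theorem}

We also need the following regularity result. For Lipschitz $p$ its interior part is known \cite{Si18,Si22}. The proof is the usual improvement of flatness, as in \cite{APR}.

\begin{theorem}\label{thm-reg}
There is $\chi\in(0,\gamma]$, depending only on $d$, $\delta$, and $\gamma$, with the following properties.

(i) Every solution $u$ of \eqref{eq} is locally of class $C^{1+\chi}$. In the set $\{Du\neq0\}$ it is locally of class $C^{2+\chi}$.

(ii) Let $U$ be a smooth domain, $\varphi\in C^{1+\chi}(\bar U)$, and let $u\in C(\bar U)$ be a solution in $U$ with $u=\varphi$ on $\partial U$. Then
$$
\|u\|_{C^{1+\chi}(\bar U)}\leq N\|\varphi\|_{C^{1+\chi}(\bar U)},
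$$
where $N$ depends only on $d,\delta,\gamma,K_0$, and $U$.
\end{theorem}

Everything else rests on the next theorem.

\begin{theorem}\label{thm-gap}
In Theorem \ref{thm-cut} we have $u_\infty=u_{-\infty}$. In other words, $u_K-u_{-K}\to0$ uniformly in $\bar G$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $u-v>\varepsilon>0$ at some point. The set $\{u-v\geq\varepsilon\}$ is a compact subset of $\Omega$. Enclose it in a smooth domain $G$ with $\bar G\subset\Omega$. We may suppose that Assumption \ref{ass} holds. On $\partial G$ we have $u-\varepsilon<v$, so by semicontinuity there is $\varphi\in C(\partial G)$ with $u-\varepsilon\leq\varphi\leq v$ there. Theorems \ref{thm-cut} and \ref{thm-gap} give $u-\varepsilon\leq u_\infty=u_{-\infty}\leq v$ in $G$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-stab}
Under Assumption \ref{ass}, let $G$ be a smooth domain and let $\varphi\in C(\partial G)$. Then \eqref{eq} has exactly one solution $u\in C(\bar G)$ with $u=\varphi$ on $\partial G$. If continuous functions $p_n$ tend to $p$ uniformly in $\bar G$, and $w_n\in C(\bar G)$ are any solutions of the corresponding problems, then $w_n\to u$ uniformly.
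\end{corollary}

Only the last assertion needs comment. As in the proof of Theorem \ref{thm-cut}, the $w_n$ are bounded and equicontinuous in $\bar G$. Every limit point is a solution and therefore equals $u$.

By \cite{Si18}, if $p$ is Lipschitz and $\inf p>1$, then continuous weak solutions of \eqref{strong} are solutions of \eqref{eq}. This gives the following.

\begin{corollary}
Let $p$ be Lipschitz in $\Omega$ with $\inf p>1$. Two weak solutions of \eqref{strong} that are continuous in $\bar\Omega$ and agree on $\partial\Omega$ coincide.
\end{corollary}

\begin{remark}
If $p$ is locally H\"older continuous in the setting of \cite{AHP}, Theorem \ref{thm-main} shows that the limit of the game values does not depend on the subsequence.
\end{remark}

\section{An auxiliary result}\label{sec-aux}

In this section $U$ is a smooth domain, $\rho(x)=\dist(x,\partial U)$, and $u$ is a solution of \eqref{eq} in $U$ with
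$$
\|u\|_{C^{1+\chi}(\bar U)}\leq M,\qquad M\geq1.
$$
Put
$$
g=|Du|,\qquad O=\{x\in U:g(x)>0\},\qquad H=|D^2u|/g\quad\text{in }O.
$$
An index after a comma denotes differentiation in $\xi$, so that $a_{ij,k}=\partial a_{ij}/\partial\xi_k$. The linearized operator is defined in $O$ by
\begin{equation}\label{lin}
L=a_{ij}(x,Du)D_{ij}+b_kD_k,\qquad b_k=a_{ij,k}(x,Du)D_{ij}u .
\end{equation}
We have $|b|\leq NH$, and $H$ is in general unbounded near critical points.

\begin{theorem}\label{thm-lin}
There is $\mu>0$, depending only on $d,\delta,\gamma$, and $K_0$, such that the following holds if the Lebesgue measure $|O|$ is at most $\mu$. Let $\kappa>0$, and let $h\in C^2(O)$ satisfy $0\leq h\leq1$, $Lh=0$ in $O$, and
\begin{equation}\label{bdry}
h(x)\geq3/4\quad\text{whenever }x\in O\text{ and }\rho(x)\leq\kappa g(x)^{1/\chi}.
\end{equation}
Then $g\leq Nh$ in $O$, where $N$ depends only on $d,\delta,\gamma,K_0,M$, and $\kappa$.
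\end{theorem}

It is essential below that $\mu$ depends neither on $U$ nor on $M$. We prepare the proof with three lemmas. The first identifies a scale on which $L$ is well behaved. Fix $\kappa_0>0$ such that $M(2\kappa_0)^\chi\leq1/4$ and $\kappa_0M^{1/\chi}\leq1$, and set
$$
r(x)=\kappa_0g(x)^{1/\chi}\leq1 .
$$

\begin{lemma}\label{lem-scale}
Let $x\in\bar U$, $g(x)>0$, and $r=r(x)$. In $U\cap B_{2r}(x)$ we have $|Du-Du(x)|\leq g(x)/4$, and the $C^\chi$ seminorm of $a(\cdot,Du)$ is at most $Nr^{-\chi}$. In $U\cap B_r(x)$ we have
\begin{equation}\label{Hbound}
H\leq Nr^{-\chi}\min(\rho,r)^{\chi-1}.
\end{equation}
Here $N$ depends only on $d,\delta,\gamma,K_0$, and $M$.
\end{lemma}

\begin{proof}
The first two assertions follow from the choice of $\kappa_0$, the bound $|a_{ij,k}|\leq N/|\xi|$, and the equality $1/g(x)=\kappa_0^\chi r^{-\chi}$. For $y\in U\cap B_r(x)$ put $s=\min(\rho(y),r)$. In $B_s(y)$, the difference between $u$ and its tangent plane at $y$ is bounded by $Ms^{1+\chi}$. It solves a linear equation with coefficients $a(\cdot,Du)$. Schauder's estimate gives $|D^2u(y)|\leq Ns^{\chi-1}$, and \eqref{Hbound} follows.
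\end{proof}

The second lemma allows us to write $L$ in divergence form without differentiating $p$.

\begin{lemma}\label{lem-div}
For every $\varepsilon>0$ there is $R>0$, depending only on $\varepsilon,d,\delta,\gamma$, and $K_0$, with the following property. Let $x_0\in\bR^d$ and $\bar a(\xi)=a(x_0,\xi)$. Then on $B_R(x_0)\times(\bR^d\setminus\{0\})$ there are a function $m$ and a matrix-valued function $A$, continuous together with their first derivatives in $\xi$, such that

(i) the symmetric part of $A$ is $ma$;

(ii) $D_iA_{ij}(\cdot,\xi)=0$ in the sense of distributions, for all $j$ and $\xi$;

(iii) $|p-p(x_0)|+|m-1|+|A-\bar a|+|\xi|\,|\partial_\xi(A-\bar a)|\leq\varepsilon$.
\end{lemma}

\begin{proof}
Let $R\leq1$, $e=\xi/|\xi|$, and $D_e=e_kD_k$. Let $\psi(\cdot,\xi)\in C^{2+\gamma}(\bar B_R(x_0))$ solve
$$
a_{ij}(x,\xi)D_{ij}\psi=p(x)-p(x_0)\quad\text{in }B_R(x_0),\qquad\psi=0\quad\text{on }\partial B_R(x_0).
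$$
After dilation to the unit ball, the right-hand side has $C^\gamma$ norm at most $NR^\gamma$. The operator depends smoothly on $e$, and its inverse is uniformly bounded by Schauder's theory. Hence $\psi$ depends smoothly on $\xi$ as an element of $C^{2+\gamma}$, and
\begin{equation}\label{psi}
|D^2\psi|+|\xi|\,|\partial_\xi D^2\psi|\leq NR^\gamma .
\end{equation}
Define
$$
m=1-D_e^2\psi,\qquad z_i=\bar a_{ik}D_kD_e\psi,\qquad A_{ij}=ma_{ij}+e_iz_j-e_jz_i .
$$
Assertion (i) is clear, and (iii) follows from \eqref{psi} for small $R$.

Since $a=\bar a+(p-p(x_0))\,e\otimes e$, the equation for $\psi$ says that $\bar a_{kl}D_{kl}\psi=(p-p(x_0))m$. Therefore
$$
ma_{ij}=\bar a_{ij}-\bar a_{ij}D_e^2\psi+e_ie_j\bar a_{kl}D_{kl}\psi .
$$
For fixed $\xi$ it follows that
$$
D_i(ma_{ij})=-D_ez_j+e_jD_iz_i=-D_i(e_iz_j-e_jz_i),
$$
which is (ii).
\end{proof}

The third lemma contains the main computation.

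\begin{lemma}\label{lem-energy}
There are $\theta\in[1/2,1)$, $n\geq1$, and $\mu>0$, depending only on $d,\delta,\gamma$, and $K_0$, such that
\begin{equation}\label{ncond}
\theta n>2/\chi,\qquad(1-\theta)n\geq d/\chi,
\end{equation}
and the following holds if $|O|\leq\mu$. For every positive $h\in C^2(O)$ with $Lh=0$, and every $\zeta\in C^1_0(O)$,
\begin{equation}\label{energy}
\int_O\zeta^2g^{\theta n}h^{-n}\,dx\leq\int_O|D\zeta|^2g^{\theta n}h^{-n}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1/2]$, to be fixed later. In Steps 1--3 we work in $O\cap B_R(x_0)$, with $R,m,A,\bar a$ from Lemma \ref{lem-div} and all coefficients evaluated at $\xi=Du(x)$. In these steps $N$ depends only on $d$ and $\delta$. Put
$$
v=\log g,\qquad w=\log h,
$$
and write derivatives of $u,v,w$ as subscripts. Note that $|Dv|\leq H$.

\emph{Step 1. The equation for $w$.} From $Lh=0$ we get $Lw=-a_{ij}w_iw_j$. By Lemma \ref{lem-div} (i) and (ii),
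$$
D_i(A_{ij}w_j)=ma_{ij}w_{ij}+A_{ij,k}u_{ik}w_j
$$
in the sense of distributions. To verify this, mollify $A(x,\xi)$ in $x$, which preserves (ii), use the chain rule, and pass to the limit. Thus
\begin{equation}\label{eqw}
D_i(A_{ij}w_j)+\beta_jw_j=-ma_{ij}w_iw_j,\qquad
\beta_j:=(ma_{ik,j}-A_{ij,k})u_{ik}.
\end{equation}
Set $\bar\beta_j=(\bar a_{ik,j}-\bar a_{ij,k})u_{ik}$. By Lemma \ref{lem-div} (iii),
\begin{equation}\label{beta}
|\beta|\leq NH,\qquad|\beta-\bar\beta|\leq N\varepsilon H .
\end{equation}

\emph{Step 2. An inequality for $v$.} For the moment let $u$ be any smooth function with nonvanishing gradient, and put $f=\bar a_{ij}u_{ij}$. Then
$$
\bar a_{ij}u_{ijk}=D_kf-\bar a_{ij,l}u_{ij}u_{lk},\qquad v_j=g^{-2}u_ku_{kj},
$$
$$
v_{ij}=g^{-2}(u_{ki}u_{kj}+u_ku_{kij})-2v_iv_j .
$$
Combining these, we obtain
\begin{equation}\label{ident}
D_i\big(\bar a_{ij}v_j-fg^{-2}u_i\big)+\bar\beta_jv_j=Q-fD_i(g^{-2}u_i),
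\end{equation}
where
$$
Q=g^{-2}\bar a_{ij}u_{ki}u_{kj}-2\bar a_{ij}v_iv_j .
$$
Apart from the outer derivative on the left, \eqref{ident} involves only $Du$ and $D^2u$. By mollification it holds in the sense of distributions for our solution $u\in C^2(O)$. For this $u$, equation \eqref{eq} gives $|f|\leq\varepsilon gH$.

At a given point choose orthonormal coordinates in which $Du$ is directed along the last axis. Then $v_j=u_{dj}/g$, and
$$
Q+\bar a_{ij}v_iv_j=g^{-2}\sum_{k<d}\bar a_{ij}u_{ki}u_{kj}\geq\delta g^{-2}\sum_{k<d}\sum_iu_{ki}^2 .
$$
By symmetry, the last sum controls every entry of $D^2u$ except $u_{dd}$. It also controls $u_{dd}$, because $(p-1)u_{dd}=-\sum_{k<d}u_{kk}$. Hence
$$
Q+\bar a_{ij}v_iv_j\geq c_0H^2,\qquad c_0=c_0(d,\delta)\in(0,1].
$$
Put $\theta=1-c_0\delta/2$. Since $\bar a_{ij}v_iv_j\leq\delta^{-1}H^2$, we find that
$$
Q\geq(c_0/2)H^2-\theta\bar a_{ij}v_iv_j .
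$$

Now define
$$
\Phi_i=(\bar a_{ij}-A_{ij})v_j-fg^{-2}u_i,\qquad\text{so that}\quad|\Phi|\leq N\varepsilon H .
$$
Each of the quantities $fD_i(g^{-2}u_i)$, $(\beta_j-\bar\beta_j)v_j$, and $(ma_{ij}-\bar a_{ij})v_iv_j$ is at most $N\varepsilon H^2$ in absolute value. So, if $\varepsilon$ is small in terms of $d$ and $\delta$, \eqref{ident} yields
\begin{equation}\label{eqv}
D_i(A_{ij}v_j+\Phi_i)+\beta_jv_j\geq(c_0/4)H^2-\theta ma_{ij}v_iv_j .
\end{equation}

\emph{Step 3. A local energy estimate.} Put
$$
\sigma=\theta v-w,\qquad J_i=A_{ij}D_j\sigma+\theta\Phi_i .
$$
Observe that
$$
\theta^2a_{ij}v_iv_j-a_{ij}w_iw_j=a_{ij}D_i\sigma\,(2\theta v_j-D_j\sigma)\leq NH|D\sigma| .
$$
Multiply \eqref{eqv} by $\theta$, subtract \eqref{eqw}, and use \eqref{beta}. The result is
\begin{equation}\label{eqs}
D_iJ_i\geq(c_0/8)H^2-NH|D\sigma|\geq c_1H^2-N_1|D\sigma|^2,
\end{equation}
where $c_1=c_0/16$ and $N_1=N_1(d,\delta)$. Moreover,
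$$
J_iD_i\sigma\geq(\delta/2)|D\sigma|^2-N_2\varepsilon H|D\sigma|,\qquad|J|\leq N(|D\sigma|+H),
$$
with $N_2=N_2(d,\delta)$.

Choose $n$ so that \eqref{ncond} holds and $n\delta/2\geq N_1+2$. After that, fix $\varepsilon$ so small that \eqref{eqv} holds and $(nN_2\varepsilon)^2\leq2c_1$. The latter condition ensures that
$$
nN_2\varepsilon H|D\sigma|\leq|D\sigma|^2+(c_1/2)H^2 .
$$
This also fixes $R$. For $\zeta\in C^1_0(O\cap B_R(x_0))$, test \eqref{eqs} with $\zeta^2e^{n\sigma}$:
$$
\int\zeta^2e^{n\sigma}\big(nJ_iD_i\sigma+c_1H^2-N_1|D\sigma|^2\big)\,dx
\leq-2\int\zeta e^{n\sigma}J_iD_i\zeta\,dx .
$$
The expression in parentheses is at least $|D\sigma|^2+(c_1/2)H^2$. By Young's inequality,
\begin{equation}\label{cacc}
\int\zeta^2e^{n\sigma}|D\sigma|^2\,dx\leq N\int e^{n\sigma}|D\zeta|^2\,dx .
\end{equation}

\emph{Step 4. Conclusion.} From now on constants may also depend on $\gamma$ and $K_0$. Take smooth functions $\eta_k$, each supported in a ball of radius $R$, with $\sum_k\eta_k^2=1$ and $\sum_k|D\eta_k|^2\leq N$ in $\bR^d$. For $\zeta\in C^1_0(O)$, apply \eqref{cacc} to $\eta_k\zeta$ and sum over $k$. With $W=e^{n\sigma/2}$ we get
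$$
\int|D(\zeta W)|^2\,dx\leq N\int W^2(|D\zeta|^2+\zeta^2)\,dx .
$$
Poincar\'e's inequality \cite[(7.44)]{GT} now gives
$$
\int\zeta^2W^2\,dx\leq N_3|O|^{2/d}\int W^2(|D\zeta|^2+\zeta^2)\,dx .
$$
Define $\mu$ by $N_3\mu^{2/d}=1/2$. Since $W^2=g^{\theta n}h^{-n}$, \eqref{energy} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
Take $\theta,n,\mu$ from Lemma \ref{lem-energy}. For $\varepsilon\in(0,1/8]$ put $h_\varepsilon=h+\varepsilon$, so that $Lh_\varepsilon=0$. The constants below do not depend on $\varepsilon$.

Let $x\in O$ and $h_\varepsilon(x)\leq1/2$. By \eqref{bdry} we have $\rho(x)>\kappa g(x)^{1/\chi}$. Put
$$
s=\tfrac12\min(\kappa,\kappa_0)\,g(x)^{1/\chi}.
$$
By Lemma \ref{lem-scale}, $B_s(x)\subset O$, and in this ball $g\geq g(x)/2$ and $H+|b|\leq N/s$. The leading coefficients of $L$ have $C^\chi$ seminorm at most $Ns^{-\chi}$ there. The Harnack inequality and interior $W^2_q$ estimates \cite[Chapter 9]{GT} give
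\begin{equation}\label{harn}
\sup_{B_{s/2}(x)}h_\varepsilon\leq N_4h_\varepsilon(x),\qquad H(x)+|Dh(x)|\leq Ng(x)^{-1/\chi},
\end{equation}
where $N_4\geq1$.

Let $\eta$ be a smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\lambda>0$ take
$$
\zeta=\big(1-\eta(4h_\varepsilon)\big)\,\eta(g/\lambda).
$$
Where $\zeta\neq0$ we have $g\geq\lambda$ and $\rho\geq\kappa\lambda^{1/\chi}$, so $\zeta\in C^1_0(O)$. The gradient of the first factor vanishes unless $1/4\leq h_\varepsilon\leq1/2$. The gradient of the second vanishes unless $\lambda\leq g\leq2\lambda$, and it is at most $NH$. Hence, by \eqref{harn},
$$
|D\zeta|^2g^{\theta n}h_\varepsilon^{-n}\leq Ng^{\theta n-2/\chi}+N\varepsilon^{-n}\lambda^{\theta n-2/\chi}.
$$
The exponent $\theta n-2/\chi$ is positive. Using \eqref{energy} and letting $\lambda\downarrow0$, we obtain
\begin{equation}\label{Ln}
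\int_{O\cap\{h_\varepsilon\leq1/4\}}g^{\theta n}h_\varepsilon^{-n}\,dx\leq N .
\end{equation}

If $h_\varepsilon(x)\leq1/(4N_4)$, then by \eqref{harn} the ball $B_{s/2}(x)$ lies in the set of integration in \eqref{Ln}, and
$$
g(x)^{\theta n+d/\chi}\leq Nh_\varepsilon(x)^n .
$$
Since $\theta n+d/\chi\leq n$ and $g\leq M$, this implies $g(x)\leq Nh_\varepsilon(x)$. If $h_\varepsilon(x)>1/(4N_4)$, the same inequality follows from $g\leq M$. It remains to let $\varepsilon\downarrow0$.
\end{proof}

\section{Proof of Theorems \ref{thm-cut} and \ref{thm-reg}}\label{sec-cut}

We first deal with test functions whose gradient vanishes. The following lemma is of a familiar type, and it uses only the continuity of $p$.

\begin{lemma}\label{lem-zero}
Let $u$ be a subsolution of \eqref{eq}, let $\phi\in C^2$, and let $u-\phi$ have a local maximum at $x_0$. Then $F(x_0,e,D^2\phi(x_0))\geq0$ for some unit vector $e$. Consequently, $P[u]\geq0$ and $F_K[u]\geq0$ in the viscosity sense. Similarly, a supersolution $v$ satisfies $P[-v]\geq0$ and $F_{-K}[v]\leq0$.
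\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $D\phi(0)=0$. Let $X=D^2\phi(0)+\varepsilon I$, where $\varepsilon>0$ is such that $X$ is invertible, and let $q(x)=X_{ij}x^ix^j/2$. On a small closed ball, $u-q$ has a strict maximum at $0$. Let $x_z$ be a maximum point of $u-q(\cdot-z)$ on this ball. Then $x_z\to0$ as $z\to0$.

If $x_z\neq z$ along a sequence $z\to0$, then $X(x_z-z)\neq0$ and $F(x_z,X(x_z-z),X)\geq0$. In the limit, $F(0,e,X)\geq0$ for some unit vector $e$.

Otherwise $u(x)-u(z)\leq q(x-z)$ for all small $x$ and $z$. Then $u$ is constant near $0$, so $X\geq0$, and the same conclusion holds. Now let $\varepsilon\downarrow0$.
\end{proof}

The operators $\Phi=F_{\pm K}$ satisfy
\begin{equation}\label{ell}
-P(-X)\leq\Phi(x,\xi,X)\leq P(X),
\end{equation}
and $\Phi(x,\xi,X+Y)\geq\Phi(x,\xi,X)+(\delta/2)\tr Y$ for $Y\geq0$. The effect of the cut-off is that
\begin{equation}\label{struct}
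|\Phi(x,\xi,X)-\Phi(y,\xi',X)|\leq NK\big(|x-y|^\gamma+|\xi-\xi'|\big),
\end{equation}
with $N$ independent of $X$. Indeed, by \eqref{PF},
$$
F_K=P(X)-K\min(|\xi|,1)\quad\text{if}\quad|X|\geq(2K/\delta)\min(|\xi|,1).
$$
In the remaining region $|X|\leq NK$ and $|\partial_\xi F|\leq N|X|/|\xi|\leq NK$. This proves \eqref{struct} for $F_K$. For the other operator use $F_{-K}(x,\xi,X)=-F_K(x,-\xi,-X)$.

\begin{lemma}\label{lem-comp}
Let $G$ be a smooth domain, $\Phi=F_{\pm K}$, and $u\in C(\bar G)$. The comparison principle for semicontinuous viscosity sub- and supersolutions holds in $G$ for each of the equations
$$
\Phi[w]=0,\qquad\max(\Phi[w],u-w)=0 .
$$
\end{lemma}

\begin{proof}
Let $w_1$ be a subsolution and $w_2$ a supersolution, with $w_1\leq w_2$ on $\partial G$. Suppose that $\max(w_1-w_2)>0$. Let $\psi=e^{\Lambda x^1}$. For small $\varepsilon>0$, the function $w_1+\varepsilon\psi-w_2$ attains its maximum only at interior points where $w_1>w_2$. For the second equation we also have $w_2\geq u$, so $w_1>u$ at these points.

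Double the variables with the penalty $|x-y|^2/(2\tau)$. For small $\tau$, \cite[Lemma 3.1 and Theorem 3.2]{CIL} give $x,y,\xi$, and $X\leq Y$ such that
$$
\Phi\big(x,\xi-\varepsilon D\psi(x),X-\varepsilon D^2\psi(x)\big)\geq0\geq\Phi(y,\xi,Y),
$$
and $|x-y|\to0$ as $\tau\downarrow0$. By ellipticity and \eqref{struct},
$$
\varepsilon\big(\delta\Lambda^2/2-NK\Lambda\big)\psi(x)\leq NK|x-y|^\gamma .
$$
This is impossible for small $\tau$ if $\Lambda$ was chosen larger than $2NK/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cut}]
Let $\psi^\pm\in C(\bar G)$ solve the Pucci equations $P[\pm\psi^\pm]=0$ with boundary values $\varphi$. By \eqref{ell}, $\psi^-$ is a subsolution and $\psi^+$ is a supersolution of both cut-off equations. Lemma \ref{lem-comp} and Perron's method \cite[Theorem 4.1]{CIL} give (i), together with $\psi^-\leq u_{\pm K}\leq\psi^+$.

By \eqref{ell}, both $w=u_K$ and $w=u_{-K}$ satisfy
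\begin{equation}\label{pucci}
P[w]\geq0,\qquad P[-w]\geq0 .
\end{equation}
The Krylov--Safonov estimate \cite[Proposition 4.10]{CC} and the barriers $\psi^\pm$ show that the family $u_{\pm K}$ is equicontinuous in $\bar G$. Since $F_K$ decreases and $F_{-K}$ increases with $K$, Lemma \ref{lem-comp} gives the stated monotonicity, and hence uniform convergence. On any compact set of triples $(x,\xi,X)$ with $\xi\neq0$ we have $F_{\pm K}=F$ for large $K$. Therefore the limits solve \eqref{eq}, which proves (ii).

Assertion (iii) follows from Lemmas \ref{lem-zero} and \ref{lem-comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
\emph{Step 1. Constant exponent.} Fix $\bar p\in[1+\delta,1+\delta^{-1}]$. Solutions of \eqref{eq} with $p\equiv\bar p$ are $\bar p$-harmonic \cite{JLM}. Thus they satisfy interior $C^{1+\beta}$ estimates in terms of their supremum, for some $\beta=\beta(d,\bar p)\in(0,1)$ (see \cite{DB,Le}).

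We claim that if $|w|\leq1$ in $B_1$ and $w+\langle q,x\rangle$ is $\bar p$-harmonic, then
\begin{equation}\label{frozen}
\|w\|_{C^{1+\beta}(B_{1/2})}\leq N(d,\bar p),
\end{equation}
uniformly in $q\in\bR^d$. For bounded $q$ this is the estimate just quoted. For large $|q|$, the function $(w+\langle q,x\rangle)/|q|$ is bounded in $C^{1+\beta}(B_{3/4})$ and is uniformly close to a linear function of unit slope. By interpolation its gradient has length at least $1/2$ in $B_{3/4}$. Then $w$ solves a linear equation whose coefficients are bounded in $C^\beta$, and \eqref{frozen} follows from Schauder's estimate. Clearly, \eqref{frozen} also holds for solutions of $\Delta w+(\bar p-2)D_e^2w=0$ with a constant unit vector $e$ and $|w|\leq1$.

\emph{Step 2. Improvement of flatness.} Choose $\vartheta\in(0,1/2)$ with $2N\vartheta^{1+\beta}\leq\vartheta^{1+\beta/2}$, where $N$ is from \eqref{frozen}. We claim that there is $\varepsilon=\varepsilon(d,\delta,\bar p)>0$ with the following property. Suppose that $|p-\bar p|\leq\varepsilon$ in $B_1$, $u$ is a solution in $B_1$, $l$ is affine, and $|u-l|\leq E$ in $B_1$. Then
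$$
|u-l'|\leq E\vartheta^{1+\beta/2}\quad\text{in }B_\vartheta
$$
for some affine $l'$.

If not, take counterexamples $p_k,u_k,l_k,E_k$ with $p_k\to\bar p$ uniformly, and put $w_k=(u_k-l_k)/E_k$ and $q_k=Dl_k/E_k$. By Lemma \ref{lem-zero}, the $w_k$ satisfy \eqref{pucci}, so a subsequence converges locally uniformly to some $w$. We may also assume that either $q_k\to q$, or $|q_k|\to\infty$ and $q_k/|q_k|\to e$. By the stability of viscosity solutions, $w+\langle q,x\rangle$ is $\bar p$-harmonic in the first case, and $\Delta w+(\bar p-2)D_e^2w=0$ in the second. In both cases \eqref{frozen} gives a contradiction for large $k$.

Cover $[1+\delta,1+\delta^{-1}]$ by finitely many intervals $\{|t-\bar p|<\varepsilon/2\}$. Let $\chi\in(0,\gamma]$ be smaller than each of the corresponding numbers $\beta/2$. The claim, rescaled, applies on all balls whose radius is small in terms of $d,\delta,\gamma$, and $K_0$. Iterating it, we obtain
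\begin{equation}\label{interior}
s\sup_{B_{s/2}(x)}|D(u-l)|+s^{1+\chi}[Du]_{C^\chi(B_{s/2}(x))}\leq N\sup_{B_s(x)}|u-l|
\end{equation}
for all $s\leq1$, all solutions $u$ in $B_s(x)$, and all affine $l$.

In the open set $\{Du\neq0\}$, $u$ is now a viscosity solution of a linear equation with locally $C^\chi$ coefficients. On small balls it therefore coincides with the classical solution having the same boundary values. This proves (i).

\emph{Step 3. The boundary.} We use the boundary estimate for the inequalities \eqref{pucci}; see \cite{SS} and \cite{LZ}. It provides $\chi_1=\chi_1(d,\delta)>0$ with the following property. Suppose that $0<\chi<\chi_1$, $u\in C(\bar U)$ satisfies \eqref{pucci} in $U$, and $u=\varphi$ on $\partial U$. Then for every $y\in\partial U$ there is an affine function $l_y$ such that
$$
|Dl_y|\leq N\|\varphi\|_{C^{1+\chi}(\bar U)},\qquad
|u(x)-l_y(x)|\leq N\|\varphi\|_{C^{1+\chi}(\bar U)}|x-y|^{1+\chi}\quad\text{in }\bar U .
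$$
Decrease $\chi$, if necessary, so that $\chi<\chi_1$. Comparing these expansions at two boundary points shows that $y\mapsto Dl_y$ is of class $C^\chi$. For $x\in U$ apply \eqref{interior} with $s=\min(\dist(x,\partial U),1)$ and $l=l_y$, where $y$ is a nearest boundary point. Together these estimates give (ii).
\end{proof}

\section{Proof of Theorem \ref{thm-gap}}\label{sec-gap}

We know that $u_\infty\geq u_{-\infty}$. Suppose that the two functions do not coincide.

\emph{Step 1. A contact set consisting of critical points.} For $\lambda$ close to $1$, the set $S_\lambda$ of maximum points of $\lambda u_\infty-u_{-\infty}$ in $\bar G$ is a compact subset of $G$. On $S_\lambda$ we have $\lambda Du_\infty=Du_{-\infty}$. Hence the sets
$$
S_\lambda'=S_\lambda\cap\{Du_\infty\neq0\}
$$
are pairwise disjoint.

They are also open. Indeed, near a point of $S'_\lambda$, both $\lambda u_\infty$ and $u_{-\infty}$ are classical solutions with nearly equal nonzero gradients. Their difference solves a linear uniformly elliptic equation with bounded coefficients and no zeroth-order term, so Hopf's strong maximum principle applies.

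It follows that $S'_\lambda$ is empty for all but countably many $\lambda$. Fix such a $\lambda$ and put
$$
u=\lambda u_\infty-\max_{\bar G}(\lambda u_\infty-u_{-\infty}),\qquad v=u_{-\infty},\qquad S=S_\lambda .
$$
Then $u$ and $v$ are solutions, $u\leq v$, the set $S=\{u=v\}$ is a nonempty compact subset of $G$, and $Du=0$ on $S$.

Let $\mu$ be the constant from Theorem \ref{thm-lin}. Since $S$ is compact, there is a smooth domain $U$ with
$$
S\subset U,\qquad\bar U\subset G,\qquad|U\setminus S|\leq\mu .
$$
Put
$$
\tau=\min\big(1,\min_{\partial U}(v-u)\big)>0 .
$$

\emph{Step 2. A family of solutions between $u$ and $v$.} For $t\in[0,\tau]$ and $K\geq1$ consider the problem
\begin{equation}\label{obst}
\max(F_{-K}[V],\,u-V)=0\quad\text{in }U,\qquad V=u+t\quad\text{on }\partial U .
\end{equation}
By Lemma \ref{lem-zero}, $u+t$ is a supersolution. The solution $\psi$ of $P[-\psi]=0$ with the same boundary values is a subsolution. By Lemma \ref{lem-comp} and Perron's method, \eqref{obst} has a unique solution $V^t_K\in C(\bar U)$, and $\psi\leq V_K^t\leq u+t$.

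The function $u$ solves \eqref{obst} for $t=0$. The function $v$ is a supersolution of the equation in \eqref{obst}, and so is $V_K^t+s$ for $s\geq0$. Hence, for $0\leq t\leq t+s\leq\tau$,
\begin{equation}\label{family}
V^0_K=u,\qquad u\leq V_K^t\leq v,\qquad0\leq V_K^{t+s}-V_K^t\leq s .
\end{equation}

Next, $V_K^t$ is a subsolution of \eqref{eq}. At points where $V_K^t>u$ this follows from $F\geq F_{-K}$. At points where $V_K^t=u$, a test function touching $V_K^t$ from above also touches the solution $u$ from above. Since moreover $F_{-K}[V_K^t]\leq0$, the function $V_K^t$ satisfies \eqref{pucci}.

As in the proof of Theorem \ref{thm-cut}, $V_K^t$ increases with $K$ and converges uniformly to a solution $V^t\in C(\bar U)$ of \eqref{eq}. This solution equals $u+t$ on $\partial U$, and the family $V^t$ inherits \eqref{family}. By Theorem \ref{thm-reg},
$$
\|V^t\|_{C^{1+\chi}(\bar U)}\leq M
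$$
with $M\geq1$ independent of $t$. In particular, $t\mapsto V^t$ is continuous with values in $C^1(\bar U)$.

On $S$ the nonnegative function $V^t-u$ vanishes, so $DV^t=Du=0$ there. Consequently,
\begin{equation}\label{small}
|\{x\in U:DV^t(x)\neq0\}|\leq|U\setminus S|\leq\mu .
\end{equation}

\emph{Step 3. A lower bound for the derivative in $t$.} We claim that there is $N_0$ such that, for all $t\in[0,\tau)$ and $x\in U$,
\begin{equation}\label{speed}
\liminf_{s\downarrow0}h_s(x)\geq|DV^t(x)|/N_0,\qquad\text{where }h_s=(V^{t+s}-V^t)/s .
\end{equation}
Fix $t$, and use the notation $g,O,H,L,\rho,r(x)$ of Section \ref{sec-aux} with $V^t$ in place of $u$. We have $0\leq h_s\leq1$ in $U$ and $h_s=1$ on $\partial U$. Wherever the segment joining $DV^t$ and $DV^{t+s}$ avoids the origin, subtracting the two equations gives
$$
L_sh_s:=a_{ij}(x,DV^{t+s})D_{ij}h_s+b^s_kD_kh_s=0,
$$
where
$$
b^s_k=D_{ij}V^t\int_0^1a_{ij,k}\big(x,(1-\sigma)DV^t+\sigma DV^{t+s}\big)\,d\sigma .
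$$
On any compact subset of $O$ this holds for all small $s$. There the coefficients of $L_s$ are bounded in $C^\chi$ and converge uniformly to those of $L$. By Schauder's estimates, every sequence $s\downarrow0$ has a subsequence along which $h_s\to h$ in $C^2_{\rm loc}(O)$, with $Lh=0$ and $0\leq h\leq1$.

We check that $h$ satisfies \eqref{bdry}, with $\kappa$ independent of $t$ and of the subsequence. Let $x_0\in\partial U$, $g(x_0)>0$, and $r=r(x_0)$. For small $s$ we have $|DV^{t+s}-DV^t|\leq g(x_0)/4$ in $\bar U$. By Lemma \ref{lem-scale}, in $U\cap B_r(x_0)$ we then have
$$
L_sh_s=0,\qquad|b^s|\leq Nr^{-\chi}\rho^{\chi-1}.
$$
Consider the barrier
$$
\Psi=\frac{\rho}{r}-\Big(\frac\rho r\Big)^{1+\chi/2}+\frac{|x-x_0|^2}{r^2}.
$$
Near $\partial U$ the function $\rho$ is smooth and $|D\rho|=1$. Since $r\leq1$, we obtain
$$
r^2L_s\Psi\leq N+N(\rho/r)^{\chi-1}-N^{-1}(\rho/r)^{\chi/2-1}<0\quad\text{in }U\cap B_{cr}(x_0),
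$$
provided $c\in(0,1)$ is small in terms of $d,\delta,\gamma,K_0,M$, and $U$. In the closure of this set $\Psi\geq0$, and $\Psi\geq c^2$ where $|x-x_0|=cr$. The maximum principle gives $1-h_s\leq\Psi/c^2$. Therefore
$$
h_s\geq3/4\quad\text{in }U\cap B_{c'r}(x_0),\qquad c'=c^2/8 .
$$

Now let $x\in O$ and $\rho(x)\leq\kappa g(x)^{1/\chi}$, and let $x_0$ be a nearest boundary point. If $M\kappa^\chi\leq1/2$, then $g(x_0)\geq g(x)/2$. If in addition $2^{1/\chi}\kappa<c'\kappa_0$, then $|x-x_0|<c'r(x_0)$, and so $h(x)\geq3/4$. This is \eqref{bdry}.

In view of \eqref{small}, Theorem \ref{thm-lin} applies and gives $h\geq g/N_0$ in $O$. The constant $N_0$ depends neither on $t$ nor on the subsequence. This proves \eqref{speed} in $O$. Outside $O$ it holds because $h_s\geq0$.

\emph{Step 4. The contradiction.} The function $V(t,x)=V^t(x)$ is locally Lipschitz, and by \eqref{speed}
$$
\partial_tV\geq|DV|/N_0\quad\text{a.e. in }(0,\tau)\times U .
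$$
This inequality is preserved by mollification in $(t,x)$. Integrating it along the segment from $(0,y)$ to $(\tau,x)$, we find that
\begin{equation}\label{shift}
u(y)=V^0(y)\leq V^\tau(x)\leq v(x)
\end{equation}
whenever $|x-y|\leq\tau/N_0$ and the segment $[x,y]$ lies in $U$.

Take $x\in S$. Since $v(x)=u(x)$, \eqref{shift} says that $u$ has a local maximum at $x$. As $P[u]\geq0$, the strong maximum principle \cite[Proposition 4.9]{CC} shows that $u$ is constant near $x$. Then $v$, which is $\geq u$ and equals $u$ at $x$, has a local minimum at $x$, and by the same principle it is constant near $x$. Thus $S$ is open. But a nonempty compact subset of $\bR^d$ cannot be open. This contradiction proves Theorem \ref{thm-gap}. \qed

\end{document}
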